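\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bD}{\bar{\mathsf{D}}}
\newcommand{\bC}{\mathbb{C}}
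\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\hvee}{\mathrm{h}^\vee}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Alt}{R^{-\infty}(T)^{W_{\mathrm{aff}}\text{-anti},\,\ell}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\sloppy
\title{The inverse Freed-Hopkins-Teleman map as an index pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the analytic assembly map, Loizides inverted the Freed-Hopkins-Teleman isomorphism at the level of cycles, and showed that on geometric cycles the inverse is an $L^2$-index on a covering space. We give a short proof of these results. The inverse is the index pairing with one K-theory class, equivariant for a finite subgroup of the maximal torus. The $L^2$-index formula follows by summing sections over a lattice.
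\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact, connected, simply connected, simple Lie group, and let $\A$ be a $G$-equivariant Dixmier-Douady bundle over $G$ with class $\ell>0$ in $H^3_G(G,\bZ)\simeq\bZ$. When $\ell=k+\hvee$ with $k>0$, a theorem of Freed, Hopkins and Teleman \cite{FHT} identifies the Verlinde ring $R_k(G)$ with the twisted K-homology group $\K_0^G(G,\A)$.

Their isomorphism starts from a representation. Loizides \cite{Loi} showed how to start from a K-homology cycle. For every $\ell>0$ he constructed a surjection
\[ \sI\colon \K_0^G(G,\A)\rightarrow \Alt \]
onto the formal characters of a maximal torus $T$ that alternate under the affine Weyl group, and he proved that for $\ell=k+\hvee$ it inverts the Freed-Hopkins-Teleman isomorphism. He also proved that on a geometric cycle $\sI$ is the $T$-equivariant $L^2$-index of a Dirac-type operator on a non-compact covering space $\cY$. It follows that the quantizations of a Hamiltonian loop group space defined in \cite{Mei2} and in \cite{LS1} coincide. The aim of this article is to prove all of these statements by a more direct route.

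Here is the idea. One would like to detect classes in $\K_0^G(G,\A)$ by pairing them with K-theory. This fails for $G$- or $T$-equivariant K-theory, because $R_k(G)$ is a torsion $R(G)$-module. It succeeds for a \emph{finite} subgroup. Let $\Pi$ be the integral lattice and $\Lambda=2\Pi$, and let $\Gamma\subset T$ be the finite group with character group $\Pi^\ast/\ell\Lambda$. In the central extension of the loop group, $\Lambda$ lifts to a subgroup that commutes with $\Gamma$. Hence $\A$ is $\Gamma$-equivariantly Morita trivial on a finite cover of a tubular neighborhood of $T$. The trivialization and the Bott element of the normal bundle define a class $b\in\KK_\Gamma(\bC,C(\A))$, and we put
\[ \sJ(x)=\Ind_\Gamma^T\pair{b}{x}. \]
Evaluating $b$ at the identity of $G$ shows that $\sJ$ inverts the Freed-Hopkins-Teleman map (Theorem \ref{thm:inverse}).

For a geometric cycle, $\pair{b}{x}$ is the ordinary index of a Dirac-type operator on $\cY/\Lambda$. The $\Lambda$-translates of a section of pure $T$-weight on $\cY$ have different weights, so they are orthogonal. Summing them therefore identifies each weight space of the operator on $\cY$ \emph{unitarily} with a $\Gamma$-isotypic part of the operator on $\cY/\Lambda$. This proves the Fredholm property and the index formula together (Theorem \ref{thm:index}).

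These arguments need no crossed products, Green-Julg isomorphism, assembly map, or Dirac operators on bundles of infinite rank, and they do not need the Fredholm theorem of \cite{LS1}. The only deep input is the Freed-Hopkins-Teleman theorem itself, which is used at one point and in the same form as in \cite{Loi}. Crossed products and assembly appear only in the appendix, because they occur in the definition of $\sI$. There we check from the definitions that $\sJ=\sI$, so that our theorems hold for the map of \cite{Loi} itself.

Several ingredients come from earlier work. The use of the Bott element to pass from $G$ to $T$ is from \cite{LMS,LS1,Loi}, and testing the map on cycles supported at the identity is from \cite{Loi}. The closest precedent for our use of a finite group is due to Meinrenken \cite{Mei2}. He observed that $\A|_T$ is Morita trivial equivariantly for certain finite cyclic subgroups of $T$, and combined this with localization to obtain fixed point formulas. Such subgroups already appear in the formula of Alekseev, Meinrenken and Woodward \cite{AMW}, and they arise by Poisson summation in \cite{Loi2}. Summation over a lattice as a unitary map is the classical Weil-Zak transform \cite{Weil,Zak}. What we add is the class $b$, which gives the integral inverse with no localization, and the use of this transform to compare the two indices.

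Sections 2 and 3 fix the background. Section 4 constructs $\sJ$ and proves that it is the inverse map. Section 5 treats geometric cycles and loop group spaces. The appendix compares $\sJ$ with $\sI$.

\vspace{0.3cm}
\noindent\textbf{Notation.}
We write $N(T)$ for the normalizer of $T$, $W$ for the Weyl group, $\rho$ for the half sum of the positive roots, $\n_-$ for the sum of the negative root spaces, and $\hvee$ for the dual Coxeter number. The basic inner product $B$ identifies $\t$ with $\t^\ast$, and embeds the coroot lattice $\Pi=\ker(\exp\colon\t\rightarrow T)$ in the weight lattice $\Pi^\ast$. A weight $\xi$ defines the character $e_\xi(t)=t^\xi$, and $R^{-\infty}(T)$ is the group of formal integer combinations of the $e_\xi$. The compact operators on $H$ are $\bK(H)$. For a Riemannian manifold $M$, $\Cl(M)$ is the algebra of $C_0$ sections of $\Cliff(TM)$.

\section{Twisted K-homology}
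By definition $\K_0^G(G,\A)=\KK_G(C(\A),\bC)$, where $C(\A)$ is the algebra of continuous sections. For a finite subgroup $\Gamma\subset G$, restriction to $\Gamma$ followed by the Kasparov product gives the index pairing
\[ \pair{-}{-}\colon \KK_\Gamma(\bC,C(\A))\times \K_0^G(G,\A)\rightarrow R(\Gamma). \]

The geometric cycles we consider are the \emph{D-cycles} $(M,E,\Phi,\cS)$ of \cite{BCW}. Here $M$ is a closed even-dimensional Riemannian $G$-manifold, $E$ is a Hermitian vector bundle, $\Phi\colon M\rightarrow G$ is a continuous map, and $\cS$ is a graded Morita $\Phi^\ast\A$-$\Cliff(TM)$ bimodule, all $G$-equivariant. The associated class is
\[ x=[\cS]\otimes[\sD^E]\in\K_0^G(G,\A). \]
In this formula $[\cS]\in\KK_G(C(\A),\Cl(M))$ is the module of sections of $\cS$ with the zero operator, and $[\sD^E]\in\KK_G(\Cl(M),\bC)$ is the class of the de Rham-Dirac operator coupled to $E$.

We use three standard facts, for operators invariant under a compact group.
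\begin{enumerate}
\item[(A)] On a complete manifold, a symmetric Dirac operator plus a smooth self-adjoint endomorphism is essentially self-adjoint on compactly supported smooth sections \cite{Che}.
\item[(B)] The restriction of $[\sD^E]$ to an open set $Y$ is the de Rham-Dirac class of $Y$, and it may be computed with any complete metric. Its product with the class in $\KK(C_0(Y),\Cl(Y))$ of a graded Clifford module $S$ of finite rank is the class of a Dirac operator on $S\otimes E$. See \cite[Section 4]{Kas} and \cite[Chapters 10, 11]{HR}.
\item[(C)] (Kucerovsky's criterion \cite{Kuc}.) Let $(\cE,\beta)$ and $(H,D)$ be unbounded cycles for $(\bC,A)$ and $(A,\bC)$. Let $D'$ be an odd self-adjoint operator on $\cE\hot_A H$ with compact resolvent. Suppose that for $e$ in a dense subspace of $\cE$, the map $s\mapsto e\otimes s$ and its adjoint intertwine $D$ and $D'$, in the graded sense, up to bounded operators. Suppose also that $\dom D'\subset\dom(\beta\otimes1)$, and that $\mathrm{Re}(D's,(\beta\otimes1)s)\ge -C\|s\|^2$ on $\dom D'$. Then the product of the two classes is the index of $D'$.
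\end{enumerate}

\section{Loop groups and the Freed-Hopkins-Teleman theorem}
Let $LG^\tau$ be the level $\ell$ central extension of the loop group, and let $V$ be a positive energy representation on which the central circle acts with weight $1$. Let $PG$ be the space of paths $\gamma\colon\bR\rightarrow G$ for which $\gamma(s)\gamma(s+1)^{-1}$ is constant. This constant makes $PG$ a principal $LG$-bundle over $G$, equivariant for left multiplication by $G$. The bundle $\A$ is determined up to canonical Morita equivalence by $\ell$, and as in \cite{Mei1,Loi} we take
\[ \A=PG\times_{LG}\bK(V^\ast). \]
Its fibre at $1\in G$ is $\bK(V^\ast)$. A finite-dimensional representation $R$ of $G$ thus gives a class $x_R\in\K_0^G(G,\A)$: the Hilbert space is $V^\ast\otimes R$, sections act through their value at $1$, and the operator is $0$.

\begin{theorem}[Freed-Hopkins-Teleman \cite{FHT}; for this form see \cite{Mei1,Mei2}]\label{thm:FHT}
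Let $\ell=k+\hvee$ with $k>0$. The map $R\mapsto x_R$ descends to an isomorphism from the quotient $R_k(G)$ of $R(G)$ onto $\K_0^G(G,\A)$.
\end{theorem}

\subsection{Alternating characters}
The group $\Waff=W\ltimes\Pi$ acts on $\Pi^\ast$ by $(w,\eta)\bullet\xi=w(\xi+\rho)-\rho+\ell\eta$, and the sign of $(w,\eta)$ is $\det(w)$. The group $\Alt$ of formal characters alternating under this action has a basis
\begin{equation}\label{eq:Amu}
A_\mu=\sum_{w\in W}\sum_{\eta\in\Pi}\det(w)\,e_{w(\mu+\rho)-\rho+\ell\eta},
\end{equation}
indexed by the weights $\mu$ for which $(\mu+\rho)/\ell$ lies in the open fundamental alcove. These weights are dominant, and we write $R_\mu$ for the corresponding irreducible representations of $G$. For $\ell=k+\hvee$ they are the level $k$ weights, and the $[R_\mu]$ form a basis of $R_k(G)$. The Weyl-Kac numerator identifies $R_k(G)$ with $\Alt$ by $[R_\mu]\mapsto A_\mu$.

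\subsection{The groups $\Lambda$ and $\Gamma$}
View $\eta\in\Pi$ as the loop $s\mapsto\exp(s\eta)$, and let $\Pi^\tau\subset LG^\tau$ be the preimage of $\Pi$. The constant loops lift canonically to $LG^\tau$. For $t\in T$ and lifts $\heta,\heta'\in\Pi^\tau$ one has
\begin{equation}\label{eq:comm}
t\,\heta\, t^{-1}=t^{\ell\eta}\,\heta,\qquad \heta\,\heta'=(-1)^{\ell B(\eta,\eta')}\,\heta'\heta;
\end{equation}
see \cite[Section 4.8]{PS} and \cite[Section 4.1]{AMW}. Consequently, in a representation of $T\ltimes\Pi^\tau$ of central weight $1$,
\begin{equation}\label{eq:shift}
\heta\ \text{ carries the $T$-weight space $\xi$ onto the $T$-weight space $\xi+\ell\eta$.}
\end{equation}
Put
\[ \Lambda=2\Pi,\qquad \Gamma=\{t\in T : t^{\ell\lambda}=1\text{ for all }\lambda\in\Lambda\}. \]
By \eqref{eq:comm}, the preimage of $\Lambda$ in $\Pi^\tau$ commutes with $\Pi^\tau$ and with $\Gamma$. In particular it is abelian, so it splits. We fix a splitting and regard $\Lambda$ as a subgroup of $\Pi^\tau$. The group $\Gamma$ is finite, with character group $\Pi^\ast/\ell\Lambda$. Induction is the map
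\[ \Ind_\Gamma^T\colon R(\Gamma)\rightarrow R^{-\infty}(T),\qquad e_\xi|_\Gamma\mapsto\sum_{\lambda\in\Lambda}e_{\xi+\ell\lambda}. \]
It is $R(T)$-linear and $W$-equivariant. The coefficient of $e_\xi$ in $\Ind_\Gamma^T\chi$ is the multiplicity of $e_\xi|_\Gamma$ in $\chi$.

\subsection{The bundle $\A$ near $T$}
Let $\mathsf{B}\subset\t^\perp$ be a small open ball about $0$, and let $\cU=\t\times\mathsf{B}$. The map $(z,\zeta)\mapsto\exp(z)\exp(\zeta)$ makes $\cU$ a $\Pi$-covering of a tubular neighborhood $U$ of $T$. There is an $N(T)$-equivariant isomorphism
\begin{equation}\label{eq:local}
\A|_U\simeq\cU\times_\Pi\bK(V^\ast).
\end{equation}
To see this, choose a smooth function $f$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $u=(z,\zeta)$ over $g\in U$, the path $\gamma_u(s)=\exp(-f(s)\zeta)\exp(-sz)$ extends to an element of $PG$ over $g$ by the rule $\gamma_u(s+1)=g^{-1}\gamma_u(s)$. We have $\gamma_{\eta\cdot u}=\gamma_u\eta^{-1}$ for $\eta\in\Pi$ and $\gamma_{n\cdot u}=n\gamma_un^{-1}$ for $n\in N(T)$. So $[u,a]\mapsto[\gamma_u,a]$ gives \eqref{eq:local}.

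\section{The map $\sJ\colon\K_0^G(G,\A)\rightarrow R^{-\infty}(T)$}
Regard $V=\bK(V^\ast,\bC)$ as a right Hilbert $\bK(V^\ast)$-module. Its identity operator is the rank one operator defined by any unit vector. Let $q\colon\cU/\Lambda\rightarrow U$ be the finite covering with deck group $\Pi/\Lambda$. By \eqref{eq:local}, $\cU\times_\Lambda V$ is a bundle of Hilbert $q^\ast\A$-modules, and it is $\Gamma$-equivariant because $\Gamma$ commutes with $\Lambda$. Its direct image
\[ \cP=q_\ast(\cU\times_\Lambda V) \]
is a $\Gamma$-equivariant bundle of Hilbert $\A|_U$-modules. Each fibre is a finite sum of copies of $V$, so a partition of unity shows that $C_0(U)$ acts by compact operators on the Hilbert module $C_0(U,\cP)$.

Since $\Lambda$ is central in $\Pi^\tau$, the formula $\heta\cdot[u,v]=[\eta\cdot u,\heta v]$ defines unitary $\A$-linear automorphisms of $\cP$ covering the identity of $U$. They permute the summands of each fibre simply transitively through $\Pi/\Lambda$. By \eqref{eq:comm},
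\begin{equation}\label{eq:deck}
t\circ\heta=t^{\ell\eta}\,\heta\circ t\quad\text{on }\cP,\qquad t\in\Gamma.
\end{equation}

Let $\beta(\zeta)$ denote the Clifford action of $\zeta\in\t^\perp$ on the graded spinor module $\wedge\n_-$. It is odd and self-adjoint with $\beta(\zeta)^2=|\zeta|^2$, and it defines the Bott element $[\beta]\in\K^0_T(\t^\perp)$. The graded character of $\wedge\n_-$ is
\[ \Delta=\prod_{\alpha>0}(1-e_{-\alpha}). \]
Let $\nu\colon U\rightarrow\t^\perp$ be the coordinate $\zeta$ followed by a radial diffeomorphism $\mathsf{B}\simeq\t^\perp$. This map is proper, so $(1+\beta(\nu)^2)^{-1}\in C_0(U)$. Since $C_0(\A|_U)$ is an ideal in $C(\A)$, we obtain a class
\[ b=\big[\big(C_0(U,\wedge\n_-\otimes\cP),\ \beta(\nu)\big)\big]\in\KK_\Gamma(\bC,C(\A)). \]

\begin{definition}
For $x\in\K_0^G(G,\A)$, let $\sJ(x)=\Ind_\Gamma^T\pair{b}{x}$.
\end{definition}

Thus a Fredholm module is sent to the equivariant index of its product with one fixed cycle. Equation \eqref{eq:compress} below writes this index as that of an explicit compression.

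\subsection{Symmetry under the affine Weyl group}
\begin{proposition}\label{prop:alt}
The map $\sJ$ takes values in $\Alt$.
\end{proposition}
\begin{proof}
The automorphism $\heta$ commutes with $\beta(\nu)$, so \eqref{eq:deck} gives $e_{\ell\eta}\,b=b$. Hence $e_{\ell\eta}\sJ(x)=\sJ(x)$ for all $\eta\in\Pi$.

Let $n\in N(T)$ represent $w\in W$. It normalizes $\Gamma$, so it acts by transport of structure on $\Gamma$-equivariant K-theory and K-homology, compatibly with the pairing. It fixes $x$, which is $G$-equivariant. Therefore $w\pair{b}{x}=\pair{n\cdot b}{x}$.

The class $n\cdot b$ is constructed like $b$, but from the conjugate splitting of $\Lambda$ and the spinor module $\wedge\Ad_n\n_-$. Two splittings differ by an element of the connected group $\Hom(\Lambda,U(1))$, so they give homotopic cycles. Two graded $T$-equivariant spinor modules for $\t^\perp$ differ by a graded one-dimensional representation, which in our case has character $w\Delta/\Delta=\det(w)e_{\rho-w\rho}$. So $n\cdot b=\det(w)e_{\rho-w\rho}\,b$, and hence $w(e_\rho\sJ(x))=\det(w)\,e_\rho\sJ(x)$.
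\end{proof}

\subsection{Inverting the Freed-Hopkins-Teleman map}
\begin{theorem}\label{thm:inverse}
For every $\ell>0$, the map $\sJ$ sends $\K_0^G(G,\A)$ onto $\Alt$. If $\ell=k+\hvee$ with $k>0$, then under the identification $R_k(G)\simeq\Alt$ it is the inverse of the Freed-Hopkins-Teleman isomorphism.
\end{theorem}
\begin{proof}
In the cycle for $x_R$ the operator is $0$ and $C(\A)$ acts by compact operators. So $\pair{b}{x_R}$ is obtained by tensoring the cycle for $b$ with $V^\ast\otimes R$. Since $\nu(1)=0$, the result is the graded representation
\[ \wedge\n_-\otimes\big(\cP_1\otimes_{\bK(V^\ast)}V^\ast\big)\otimes R \]
of $\Gamma$. The fibre $\cP_1$ has one summand for each $\eta\in\Pi/\Lambda$. The summand for $\eta=0$ contributes $V\otimes_{\bK(V^\ast)}V^\ast=\bC$, with the trivial action. By \eqref{eq:deck}, the summand for $\eta$ contributes $e_{\ell\eta}$. For $R=R_\mu$, the Weyl character formula now gives
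\[ \pair{b}{x_{R_\mu}}=\sum_{\eta\in\Pi/\Lambda}\ \sum_{w\in W}\det(w)\,e_{w(\mu+\rho)-\rho+\ell\eta}\big|_\Gamma. \]
Induction turns the sum over $\Pi/\Lambda$ into a sum over $\Pi$. Comparing with \eqref{eq:Amu},
\[ \sJ(x_{R_\mu})=A_\mu. \]
With Proposition \ref{prop:alt} this proves the first assertion. For $\ell=k+\hvee$ it says that $\sJ$ is a left inverse of the isomorphism in Theorem \ref{thm:FHT}, and hence its inverse.
\end{proof}

In particular, the coefficient of $[R_\mu]$ in the element of $R_k(G)$ corresponding to $x$ is the multiplicity of $e_\mu|_\Gamma$ in $\pair{b}{x}$.

\section{Geometric cycles}
Let $\ell>0$, and let $(M,E,\Phi,\cS)$ be a D-cycle with class $x$. Put
\[ Y=\Phi^{-1}(U),\qquad \cY=Y\times_U\cU,\qquad \bar Y=\cY/\Lambda, \]
and write $q$ also for the finite covering $\bar Y\rightarrow Y$. By \eqref{eq:local}, the pullback of $\A$ to $\cY$ is the trivial bundle with fibre $\bK(V^\ast)$. Hence
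\[ S=V\otimes_{\bK(V^\ast)}\cS\rightarrow\cY \]
is a spinor module of finite rank. It is $T\ltimes\Pi^\tau$-equivariant with central weight $1$. The quotient $\bar S=S/\Lambda$ is a $\Gamma$-equivariant spinor module on $\bar Y$, and by construction
\begin{equation}\label{eq:PS}
\Phi^\ast\cP\otimes_{\Phi^\ast\A}\cS=q_\ast\bar S\quad\text{over }Y.
\end{equation}
As usual, we equip vector bundles of finite rank with smooth structures.

\subsection{The operator on $\cY$}
The map $\nu\circ\Phi\colon Y\rightarrow\t^\perp$ is proper. Choose a smooth $T$-equivariant proper map $\nu_Y$ that is equivariantly and properly homotopic to it, and a complete $T$-invariant metric on $Y$, such that
\begin{equation}\label{eq:growth}
|d\nu_Y|=o(|\nu_Y|^2)\quad\text{at infinity in }Y.
\end{equation}
Such choices exist: take a smooth equivariant approximation $\nu_Y$ to $\nu\circ\Phi$, and add the pullback of the Euclidean metric under $\nu_Y$ to the metric of $M$. Choose invariant connections on $S$ and $E$, the first a Clifford connection, and let $\D$ be the Dirac operator on $\wedge\n_-\hot S\otimes E$ over $\cY$. Put
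\[ \D^E_\beta=\D+\beta(\nu_Y). \]
This operator commutes with $T\ltimes\Pi^\tau$, so it descends to a $\Gamma$-invariant operator $\bD^E_\beta=\bD+\beta(\nu_Y)$ on $\bar Y$. Both are essentially self-adjoint by (A).

The operator $\D^E_\beta$ is the one considered in \cite[Section 7]{Loi}. The spinor module there is written as $L^\ast\otimes_{\bK(L)}(L\otimes V)\otimes_{\bK(V^\ast)}\cS$ for an auxiliary Hilbert space $L$, and this is $S$. For the analytic setup, \cite{Loi} refers to \cite[Section 4.7]{LS1}; see also \cite[Section 3.3]{LS2}. In that setup $Y$ has a cylindrical end, on which $\nu_Y$ is a unit vector with bounded derivative times a function $f\rightarrow\infty$ with $f'/f^2\rightarrow0$. This is a case of \eqref{eq:growth}.

\subsection{The index on the finite cover}
\begin{proposition}\label{prop:finite}
The operator $\bD^E_\beta$ has compact resolvent, and $\ind_\Gamma(\bD^E_\beta)=\pair{b}{x}$.
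\end{proposition}
\begin{proof}
The operator in the cycle for $[\cS]$ is $0$, and $C(\A)$ acts by compact operators. So by \eqref{eq:PS}, $b\otimes[\cS]$ is represented by
\[ \big(C_0(Y,\wedge\n_-\hot q_\ast\bar S),\ \beta(\nu\circ\Phi)\big). \]
This is the product of $\nu_Y^\ast[\beta]\in\KK_\Gamma(\bC,C_0(Y))$ with the class of the Clifford module $q_\ast\bar S$, followed by the inclusion $\Cl(Y)\subset\Cl(M)$. By associativity and (B), $\pair{b}{x}$ is the product of $\nu_Y^\ast[\beta]$ with the class of the Dirac operator on $L^2(Y,q_\ast\bar S\otimes E)=L^2(\bar Y,\bar S\otimes E)$.

It remains to verify (C), which is the usual computation for a Dirac operator with a potential. Write $\beta=\beta(\nu_Y)$. The anticommutator $\bD\beta+\beta\bD$ is a bundle endomorphism whose norm is at most a constant times $|d\nu_Y|$. By \eqref{eq:growth}, this is at most $\frac12|\nu_Y|^2+C$ for some $C$. So for smooth compactly supported $s$,
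\begin{align*}
\|\bD^E_\beta s\|^2&\ge\|\bD s\|^2+\tfrac12\|\beta s\|^2-C\|s\|^2,\\
2\,\mathrm{Re}(\bD^E_\beta s,\beta s)&\ge-C\|s\|^2.
\end{align*}
The first inequality gives $\dom\bD^E_\beta\subset\dom\beta$, and both inequalities then extend to $\dom\bD^E_\beta$. As $|\nu_Y|$ is proper on $\bar Y$, the first inequality and the Rellich lemma show that the resolvent is compact. Finally, for $e\in C_c^\infty(Y,\wedge\n_-)$, the map $s\mapsto e\otimes s$ and its adjoint intertwine the Dirac operator and $\bD^E_\beta$ up to compactly supported bundle maps.
\end{proof}

\subsection{Summing over the lattice}
\begin{proposition}\label{prop:zak}
For each $\xi\in\Pi^\ast$, the restriction of $\D^E_\beta$ to the $T$-weight space $\xi$ is unitarily equivalent, as a graded operator, to the restriction of $\bD^E_\beta$ to the $\Gamma$-isotypic subspace of $e_\xi|_\Gamma$.
\end{proposition}
\begin{proof}
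Let $C_\xi$ and $\bar C_\xi$ be the spaces of smooth compactly supported sections in these two subspaces. Averaging over $T$ and over $\Gamma$ shows that they are cores for the two restrictions. Identify sections on $\bar Y$ with $\Lambda$-invariant sections on $\cY$. For a smooth compactly supported section $s$ on $\cY$, put
\[ Ps=\sum_{\lambda\in\Lambda}\lambda\cdot s. \]
The sum is locally finite. The map $P$ is even, commutes with $\Gamma$, and satisfies $\bD^E_\beta P=P\D^E_\beta$. In particular $PC_\xi\subset\bar C_\xi$. For $s\in C_\xi$, unfolding the integral gives
\[ \|Ps\|^2_{L^2(\bar Y)}=\sum_{\lambda\in\Lambda}(s,\lambda\cdot s)_{L^2(\cY)}=\|s\|^2_{L^2(\cY)}, \]
because by \eqref{eq:shift} the section $\lambda\cdot s$ has weight $\xi+\ell\lambda$, which differs from $\xi$ when $\lambda\ne0$.

It remains to show that $PC_\xi$ is dense in $\bar C_\xi$ for the graph norm. Let $\bar s\in\bar C_\xi$. Using a partition of unity, write $\bar s=Pu$ with $u$ smooth and compactly supported. After projecting, we may assume that $\Gamma$ acts on $u$ by $e_\xi|_\Gamma$. The Fourier series of $u$ for the action of $T$ then has the form $u=\sum_{\lambda\in\Lambda}u_\lambda$ with $u_\lambda\in C_{\xi+\ell\lambda}$. It converges in $C^\infty$, with all terms supported in one compact set. Hence
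\[ \bar s=\sum_\lambda Pu_\lambda=\sum_\lambda P(\lambda^{-1}\cdot u_\lambda) \]
in the graph norm, and $\lambda^{-1}\cdot u_\lambda\in C_\xi$.
\end{proof}

Propositions \ref{prop:finite} and \ref{prop:zak} give $\ind_T(\D^E_\beta)=\Ind_\Gamma^T\ind_\Gamma(\bD^E_\beta)=\Ind_\Gamma^T\pair{b}{x}$. We have proved the following.

\begin{theorem}\label{thm:index}
Let $\ell>0$, and let $x\in\K_0^G(G,\A)$ be the class of a D-cycle $(M,E,\Phi,\cS)$. The operator $\D^E_\beta$ on $\cY$ is Fredholm on each $T$-weight space, and its $T$-equivariant $L^2$-index is $\sJ(x)$.
\end{theorem}

\subsection{Hamiltonian loop group spaces}
Let $\cM$ be a proper Hamiltonian $LG$-space with a prequantum line bundle at level $k>0$. The quotient $M=\cM/\Omega G$ by the based loop group is a compact manifold with a group-valued moment map $\Phi$. The twisted spin-c structure of \cite{AM,LMS} and the prequantization make it a D-cycle $(M,\bC,\Phi,\cS)$ at level $\ell=k+\hvee$. Meinrenken \cite{Mei2} defines the quantization to be the element of $R_k(G)$ that corresponds to the class of this cycle under Theorem \ref{thm:FHT}. Loizides and Song \cite{LS1} embed $\cY$ in $\cM$, where it carries the spinor module $S$. They define the quantization to be the element of $R_k(G)$ with Weyl-Kac numerator $\ind_T(\D^{\bC}_\beta)$. Theorems \ref{thm:inverse} and \ref{thm:index} give:

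\begin{corollary}
The quantizations of $\cM$ defined in \cite{Mei2} and in \cite{LS1} are equal.
\end{corollary}

\appendix
\section{Comparison with the assembly map}
We recall the definition of $\sI$ from \cite[Section 6]{Loi}. Let $L=L^2_\tau(\Pi)$ be the twisted regular representation. It is spanned by unit vectors $\delta_{\heta}$, $\heta\in\Pi^\tau$, with one line for each $\eta\in\Pi$. The group $T$ acts by conjugating $\heta$, and $\Pi^\tau$ acts by right translation with central weight $-1$. Put $\A_T=\t\times_\Pi\bK(L)$. The definition has three steps.
\begin{enumerate}
\item Restriction to $U$, the Morita morphism $\cU\times_\Pi(L\otimes V)$, and the product with $[\beta]$ take $x$ to a class $y\in\KK_T(C(\A_T),\bC)$.
\item The algebra $C(\A_T)$ is identified with the twisted crossed product $\Pi\ltimes_\tau C_0(\t)$. At the point $z\in\t$, a function $f\in C_0(\t)$ multiplies $\delta_{\heta}$ by $f(z+\eta)$, and $\Pi^\tau$ acts by left translation. A non-degenerate cycle $(H,F)$ for $y$ thereby becomes a $T\ltimes\Pi^\tau$-equivariant cycle over $C_0(\t)$, of central weight $1$. After a locally compact perturbation, $F$ is self-adjoint, invariant and properly supported \cite[Section 3]{BCH}.
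\item The assembly map completes $H_c=C_c(\t)H$ to a Hilbert module $\cH$ over the twisted group algebra $C^\ast_\tau(T\times\Pi)$, using the inner product given by the functions $g\mapsto(s,gs')$. The operator $F$ extends to an operator $\cF$ on $\cH$. Then $\sI(x)$ is the image of $[(\cH,\cF)]$ under the map that sends a finitely generated projective module to its formal $T$-character.
\end{enumerate}

\begin{theorem}
For every $\ell>0$ we have $\sI=\sJ$. Hence Theorems \ref{thm:inverse} and \ref{thm:index} hold for $\sI$.
\end{theorem}
\begin{proof}
Let $H_\xi\subset H$ be the $T$-weight space of $\xi$. We show that the coefficient of $e_\xi$ on each side is the index of $F|_{H_\xi}$. Since $T$ commutes with $C_0(\t)$, the space $H_c\cap H_\xi$ is dense in $H_\xi$.

\emph{The coefficient in $\sI(x)$.} Let $\epsilon_\xi\in C^\ast_\tau(T\times\Pi)$ be the projection, supported over $T$, that selects the weight $\xi$. By \eqref{eq:shift} the elements $\heta\epsilon_\xi$ are, up to phases, matrix units spanning a dense subspace. So the algebra is a direct sum of algebras of compact operators, in which $\epsilon_\xi$ has rank one. The coefficient of $e_\xi$ in $\sI(x)$ is therefore the index of $\cF$ on the weight space $\cH\epsilon_\xi$, which is a Hilbert space. For $s\in H_c\cap H_\xi$, \eqref{eq:shift} shows that the function $g\mapsto(s,gs)$ is supported over $T$, so the inner product of $s$ with itself is $\|s\|^2\epsilon_\xi$. Thus $\cH\epsilon_\xi=H_\xi$, and $\cF=F$ on this space.

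\emph{The pairing as a compression.} Choose a real $c\in C_c(\t)$ with $\sum_{\lambda\in\Lambda}c(z+\lambda)^2=1$, and form the usual cut-off projection, which is a finite sum:
\[ p=\sum_{\lambda\in\Lambda}c\,\lambda\,c\in C(\A_T)^\Gamma. \]
At $z\in\t$ it projects onto the span of the orthonormal vectors
\[ \omega_\eta(z)=\sum_{\lambda\in\Lambda}c(z+\eta+\lambda)\,\delta_{\lambda\heta},\qquad\eta\in\Pi/\Lambda. \]
Let $\cP_T=q_\ast(\t\times_\Lambda L^\ast)$ be the analogue of $\cP$ for $\A_T$. Since $L^\ast\otimes_{\bK(L)}(L\otimes V)=V$, step (1) gives $\pair{b}{x}=[\cP_T]\otimes y$. The function $\omega_0$ is $\Lambda$-equivariant and $\Gamma$-invariant, so its dual is an invariant section $\sigma$ of $\cP_T$. The components of $\sigma$ at $z$ are dual to the $\omega_\eta(z)$. Hence $a\mapsto\sigma a$ is a $\Gamma$-equivariant unitary from $pC(\A_T)$ onto the module of sections of $\cP_T$, and
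\begin{equation}\label{eq:compress}
\pair{b}{x}=\ind_\Gamma(pFp\colon pH\rightarrow pH).
\end{equation}

\emph{The coefficient in $\sJ(x)$.} We repeat the argument of Proposition \ref{prop:zak}. For $h\in C_c(\t)$ and $s\in H_c\cap H_\xi$, let $P_hs=\sum_{\lambda\in\Lambda}h\lambda s$, a finite sum. The terms have distinct weights, so
\[ \|P_hs\|^2=\sum_{\lambda\in\Lambda}\|(\lambda^{-1}h\lambda)s\|^2. \]
Thus $P_h$ extends to a bounded operator on $H_\xi$, and $P_c$ is an isometry. We have $pP_c=P_c$, and $pu=P_c(\lambda^{-1}cu)$ for $u\in H_{\xi+\ell\lambda}$. So the range of $P_c$ is the $\Gamma$-isotypic subspace of $e_\xi|_\Gamma$ in $pH$.

Since $F$ is self-adjoint and properly supported, there is $h\in C_c(\t)$ with $ch=c$ and $cFh=cF$. As $F$ commutes with $\Lambda$,
\[ FP_c-P_cF=[F,c]\,P_h \]
on $H_\xi$, and the right side is compact. So $P_c^\ast(pFp)P_c$ is a compact perturbation of $F|_{H_\xi}$. By \eqref{eq:compress}, the index of $F|_{H_\xi}$ is the multiplicity of $e_\xi|_\Gamma$ in $\pair{b}{x}$, which is the coefficient of $e_\xi$ in $\sJ(x)$.
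\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{Dirac structures and Dixmier-Douady bundles}, Int. Math. Res. Not. (2012), 904--956.
\bibitem{AMW} A. Alekseev, E. Meinrenken and C. Woodward, \emph{A fixed point formula for loop group actions}, arXiv:math/0005046.
\bibitem{BCW} P. Baum, A. Carey and B.-L. Wang, \emph{K-cycles for twisted K-homology}, J. K-Theory \textbf{12} (2013), 69--98.
\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and K-theory of group $C^\ast$-algebras}, Contemp. Math. \textbf{167} (1994), 240--291.
\bibitem{Che} P. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. \textbf{12} (1973), 401--414.
\bibitem{FHT} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted K-theory} I, J. Topol. \textbf{4} (2011), 737--798; II, J. Amer. Math. Soc. \textbf{26} (2013), 595--644; III, Ann. of Math. \textbf{174} (2011), 947--1007.
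\bibitem{HR} N. Higson and J. Roe, \emph{Analytic K-homology}, Oxford University Press, 2000.
\bibitem{Kas} G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.
\bibitem{Kuc} D. Kucerovsky, \emph{The KK-product of unbounded modules}, K-Theory \textbf{11} (1997), 17--34.
\bibitem{Loi} Y. Loizides, \emph{Geometric K-homology and the Freed-Hopkins-Teleman theorem}, J. Noncommut. Geom. \textbf{16} (2022), 77--118. Section numbers refer to arXiv:1804.05213.
\bibitem{Loi2} Y. Loizides, \emph{Index formula for Hamiltonian loop group spaces}, arXiv:2106.03813.
\bibitem{LMS} Y. Loizides, E. Meinrenken and Y. Song, \emph{Spinor modules for Hamiltonian loop group spaces}, arXiv:1706.07493.
\bibitem{LS1} Y. Loizides and Y. Song, \emph{Quantization of Hamiltonian loop group spaces}, Math. Ann. \textbf{374} (2019), 681--722.
\bibitem{LS2} Y. Loizides and Y. Song, \emph{Norm-square localization and the quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.
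\bibitem{Mei1} E. Meinrenken, \emph{On the quantization of conjugacy classes}, Enseign. Math. \textbf{55} (2009), 33--75.
\bibitem{Mei2} E. Meinrenken, \emph{Twisted K-homology and group-valued moment maps}, Int. Math. Res. Not. (2012), 4563--4618.
\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.
\bibitem{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.
\bibitem{Zak} J. Zak, \emph{Finite translations in solid-state physics}, Phys. Rev. Lett. \textbf{19} (1967), 1385--1387.
\end{thebibliography}
\end{document}
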